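\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing of Rankin--Selberg $L$-functions]{A Short Proof of the Effective Non-vanishing of Rankin--Selberg $L$-functions at Special Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a holomorphic newform $Q$ of square-free level, and let $u_j$ run through the Hecke--Maass cusp forms of level one, with spectral parameters $t_j$. We give a short proof that, for large $T$, at least $1/15$ of the values $L(1/2+it_j,Q\otimes u_j)$ with $t_j\le T$ are non-zero. On the interval $|t_j-T|\le T^{\mu}$ we obtain the proportion $(2\mu-1)/15$ for every $1/2<\mu<1$. For every $Q$, these bounds exceed the proportions $\gamma(Q)/11$ and $\gamma(Q)(4\mu-3)/(4\mu+7)$ due to Qi. The proof needs no asymptotic formula for the second moment, no Poisson or Vorono\"i summation, and no stationary phase.
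\end{abstract}

\subjclass[2020]{11M41, 11F72}
\keywords{Rankin--Selberg $L$-functions, non-vanishing, Kuznetsov formula, mollifier.}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Phillips and Sarnak \cite{PS} discovered that a Maass cusp form $u_j$ of eigenvalue $1/4+t_j^2$ may be destroyed when the underlying surface is deformed in the direction of a holomorphic cusp form $Q$ of weight $4$. Their criterion is the non-vanishing of $L(s,Q\otimes u_j)$ at the special point $s_j=1/2+it_j$, so one would like to know how often this occurs.

Throughout, $Q$ is a fixed newform of weight $2k$, square-free level $q$ and trivial nebentypus, with normalized Hecke eigenvalues $a(n)$, and $\{u_j\}$ is an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbf{Z})$, with $t_j>0$. For an interval $I$ put
\[
\mathcal{N}(I)=\#\{j: t_j\in I\},\qquad
\mathcal{N}_Q(I)=\#\{j: t_j\in I,\ L(s_j,Q\otimes u_j)\ne0\}.
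\]

For prime $q$, the lower bound $\mathcal{N}_Q([0,T])\gg T^{1-\ve}$ is due to Deshouillers and Iwaniec \cite{DI}. Luo raised it to $T^{2-\ve}$ in 1993 \cite{Luo1}, and to $T^2$ in 2001 by means of a mollifier \cite{Luo3} (with a correction in \cite{Luo4}).

In 2025, Qi \cite[Theorems 1 and 2]{Qi} made the proportion explicit for square-free $q$. He showed that
\begin{align}
\liminf_{T\to\infty}\frac{\mathcal{N}_Q([0,T])}{\mathcal{N}([0,T])}&\ge\frac{\gamma(Q)}{11},\label{eq:Qi1}\\
\liminf_{T\to\infty}\frac{\mathcal{N}_Q([T-T^\mu,T+T^\mu])}{\mathcal{N}([T-T^\mu,T+T^\mu])}&\ge\gamma(Q)\,\frac{4\mu-3}{4\mu+7}\qquad(3/4<\mu<1).\label{eq:Qi2}
\end{align}
Here $\gamma(Q)=\prod_p\gamma_p$, with $\gamma_p=1-1/p^2$ for $p\mid q$, and otherwise
\begin{equation}\label{eq:gammap}
\gamma_p=\Big(1-\frac{a(p)^2}{p(p+1)}\Big)^{-1}\Big(1+\frac{a(p)^2}{p+1}\Big)\Big(1-\frac{a(p)^2-2}{p}+\frac1{p^2}\Big)\Big(1-\frac1p\Big)^2 .
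\end{equation}

Our purpose is to give a much shorter proof. It produces constants that do not depend on $Q$.

\begin{thm}\label{thm:long}
For all sufficiently large $T$,
\[
\frac{\mathcal{N}_Q([0,T])}{\mathcal{N}([0,T])}\ge\frac1{15}.
\]
\end{thm}

The same argument applies to any interval somewhat longer than $\sqrt T$.

\begin{thm}\label{thm:short}
Fix $1/2<\mu<1$. For all sufficiently large $T$,
\[
\frac{\mathcal{N}_Q([T-T^\mu,T+T^\mu])}{\mathcal{N}([T-T^\mu,T+T^\mu])}\ge\frac{2\mu-1}{15}.
\]
\end{thm}

An elementary calculation (\S\ref{sec:cor}) shows that $\gamma(Q)\le18/25<11/15$ for every $Q$, and this gives Qi's results.

\begin{cor}\label{cor:Qi}
Both \eqref{eq:Qi1} and \eqref{eq:Qi2} hold, with strict inequality, for every $Q$.
\end{cor}

The denominators above are given by the Weyl law \cite[(11.5)]{Iw3}:
\begin{equation}\label{eq:Weyl}
\mathcal{N}([0,T])=T^2/12+O(T\log T).
\end{equation}

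\subsection*{Notation}
We write $e(x)=\exp(2\pi ix)$ and $\CL=\log T$, and $c\sim C$ means $C\le c<2C$. The numbers $\ve>0$ and $A>0$ are arbitrarily small and arbitrarily large, and need not be the same at each appearance. A quantity is \emph{negligible} if it is $O(T^{-A})$ for all $A$. Implied constants and $o(1)$ terms may depend on $Q$, $\ve$, $A$, and on all data declared to be fixed.

\section{Theorems on the Mollified Moments}

\subsection{Definitions}\label{sec:defs}
Fix real numbers $\nu$ and $\Delta$ with
\begin{equation}\label{eq:Delta}
1/2<\nu<1,\qquad 0<\Delta<2(2\nu-1)/7 .
\end{equation}
Let $T$ be large, let $T^\nu/2\le\Pi\le2T^\nu$, and set
\[
\phi(t)=\exp\big(-(t-T)^2/\Pi^2\big).
\]
All estimates will be uniform in $\Pi$.

Let $\lambda_j(n)$ be the Hecke eigenvalues of $u_j$, and put
\[
\omega_j=\frac{2}{L(1,\Sym^2u_j)},\qquad
\tau_{it}(n)=\sum_{d_1d_2=n}(d_1/d_2)^{it},\qquad
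\omega(t)=\frac1{|\zeta(1+2it)|^2}.
\]
We treat the discrete and continuous spectra together. A \emph{spectral point} $(\lambda,t)$ is either a cuspidal point $(\lambda_j,\pm t_j)$ or an Eisenstein point $(\tau_{it},t)$ with $t\in\BR$. The mean of a function $X$ of the spectral point is
\[
\E[X]=\frac1\Omega\bigg(\sum_{j}\sum_{\pm}\omega_j\phi(\pm t_j)X(\lambda_j,\pm t_j)+\frac2\pi\int_{-\infty}^{\infty}\omega(t)\phi(t)X(\tau_{it},t)\,\nd t\bigg),
\]
where
\begin{equation}\label{eq:Omega}
\Omega=\frac2{\pi^2}\int_{-\infty}^{\infty}\phi(t)\tanh(\pi t)\,t\,\nd t=(1+o(1))\frac{2\Pi T}{\pi\sqrt\pi}.
\end{equation}

To a spectral point we attach the Dirichlet series
\begin{equation}\label{eq:L}
L(w)=\sum_{(h,q)=1}\sum_{n}\frac{a(n)\lambda(n)}{(nh^2)^{w}}=\sum_n\frac{\alpha(n)}{n^w},\qquad
\frac1{L(w)}=\sum_n\frac{\beta(n)}{n^w}.
\end{equation}
Thus $L(w)$ is either $L(w,Q\otimes u_j)$ or $L(w+it,Q)L(w-it,Q)$. We always write $s=1/2+it$.

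\begin{defn}
A \emph{cut-off} is a smooth function $F:\BR\to[0,1]$ that equals $1$ near $(-\infty,0]$ and $0$ near $[2,\infty)$. We let $b(F)$ be the largest point of its support, and call $F^*(x)=1-F(2-x)$ the \emph{dual} cut-off. Cut-offs are always fixed.
\end{defn}

For cut-offs $F$ and $G$ with $b(G)\le\Delta$, and for $\xi\in\BR$, define the partial sums and the mollifier by
\[
P_F(\xi)=\sum_n\frac{\alpha(n)}{n^{s+i\xi/\CL}}F\Big(\frac{\log n}{\CL}\Big),\qquad P_F=P_F(0),\qquad
M=\sum_n\frac{\beta(n)}{n^{s}}G\Big(\frac{\log n}{\CL}\Big).
\]
Finally, fix an integer $D\ge1$ and put
\[
R=\sum_{d\mid D}\frac{\lambda(d^2)}{d}.
\]
This weight is bounded and non-negative (see \S\ref{sec:Kuz}). Its only role is to cancel $\omega_j$ at the end of the proof, and one may take $D=1$ on a first reading. We write $\|X\|_R=\E[R|X|^2]^{1/2}$.

\subsection{Main Theorems}

\begin{thm}\label{thm:first}
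For every cut-off $G$ with $b(G)\le\Delta$ we have
\[
\E[R\,L(s)M]=1+o(1).
\]
\end{thm}

\begin{thm}\label{thm:second}
There is a cut-off $G$ with $b(G)\le\Delta$, depending only on $\Delta$, such that
\[
\E\big[R\,|L(s)M|^2\big]\le\frac4\Delta+\frac12+o(1).
\]
\end{thm}

Theorems \ref{thm:long} and \ref{thm:short} are deduced from these in \S\ref{sec:removal}.

\subsection{Proof of Corollary \ref{cor:Qi}}\label{sec:cor}
We claim that $\gamma_2\le4/5$, $\gamma_3\le9/10$, and $\gamma_p\le1$ for $p\ge5$. This is clear if $p\mid q$. Otherwise let $x=a(p)^2\in[0,4]$. Each factor in \eqref{eq:gammap} is positive, and
\[
\gamma_p=\frac{(p-1)^2\big((p+1)^3+(p+1)x-px^2\big)}{p^3\big(p(p+1)-x\big)} .
\]
For $p=2$ and $p=3$ the claim reads
\[
10x^2-47x+57\ge0,\qquad 120x^2-403x+356\ge0,
\]
and both discriminants are negative. For $p\ge5$ the denominator exceeds the numerator by
\[
p(p-1)^2x^2-\big(p^3+(p+1)(p-1)^2\big)x+(p+1)(2p^2-1)\ge p^3\big(x^2/2-2x+2\big)\ge0 .
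\]
Hence $\gamma(Q)/11\le18/275<1/15$. Moreover $(4\mu-3)/(4\mu+7)\le(2\mu-1)/11$ for $3/4<\mu<1$, since this amounts to $(1-\mu)(13-4\mu)\ge0$. The corollary now follows from Theorems \ref{thm:long} and \ref{thm:short}.

\subsection{Comparison with Qi's Proof}
Qi starts from an approximate functional equation for $|L(s)|^2$, which is a sum over $n_1n_2\le T^{2+\ve}$. When $n_1$ and $n_2$ are not too far apart, he opens the Kloosterman sums and applies Wilton's bound. The remaining ranges form the hardest part of his proof \cite[\S7.3]{Qi}. They call for an identity of Luo for exponential sums, Poisson and Vorono\"i summation, and repeated stationary phase.

These ranges do not arise here. We write $L(s)$ as $P_F+\chi\overline{P_F}$ plus a small error, with $|\chi|=1$, and use the triangle inequality. Because $F$ falls from $1$ to $0$ on the logarithmic scale, $P_FM$ has bounded mean square by itself. This step loses a factor of about $2$, and two gains make up for it. First, as $\nu\to1$ the mollifier may have length almost $T^{2/7}$, instead of $T^{1/5}$. Second, its coefficients are exactly those of $1/L(w)$, so the arithmetic constant is $1$ instead of $\gamma(Q)$, and no Euler factor has to be evaluated. In the first moment, the mean value theorem for Dirichlet polynomials replaces the two-dimensional stationary phase of \cite[\S4]{Qi}. We do not recover Qi's asymptotic formulae for the twisted moments, nor his weaker non-vanishing bound in the range $1/3<\mu\le1/2$.

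Several ideas are borrowed, although no lemma proved in \cite{Qi} is assumed. Lemma \ref{lem:H} is a simple form of results in \cite[\S4]{Qi}, and its combination with Wilton's bound in Lemma \ref{lem:orth} follows \cite[\S\S6.3, 7.3]{Qi}. The linear phase behind it was already exploited in \cite{DI,Luo2}. The unbalanced treatment of the first moment comes from \cite{Luo1,Qi}, and the exponent $2/7$ also appears in Qi's first moment. Logarithmic cut-offs with $F=F^*$, and quadratic forms like \eqref{eq:I}, belong to the method of Levinson and Conrey \cite{Lev,Con}; see also \cite{CFKLT}. We evaluate the diagonal as one does for smooth sieve weights \cite{Pol}. Lemma \ref{lem:AFE} is in the spirit of Ramachandra \cite{Ram}. The removal of $\omega_j$ is a version of the method of Kowalski and Michel \cite{KM} (see \cite{BHS} for Maass forms), and that of $\phi$ follows Ivi\'c and Jutila \cite{IJ}.

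\section{Preliminaries}

\subsection{Bessel Functions}
We use the integrals of Poisson and Mehler--Sonine \cite[\S\S3.3, 6.21]{Wat}. For $x>0$, $\Re w>-1/2$ and $t\in\BR$,
\begin{gather}
J_w(x)=\frac{(x/2)^w}{\sqrt\pi\,\Gamma(w+1/2)}\int_{-1}^1\cos(xr)(1-r^2)^{w-1/2}\,\nd r,\label{eq:Poisson}\\
\frac{J_{2it}(x)-J_{-2it}(x)}{\cosh\pi t}=\frac{2\tanh\pi t}{\pi i}\int_{-\infty}^\infty\cos(x\cosh r)\exp(2itr)\,\nd r.\label{eq:MS}
\end{gather}

\subsection{Kloosterman Sums and Dirichlet Polynomials}
Let $S(m,n;c)$ be the sum of $e((dm+\bar dn)/c)$ over the reduced residues $d$ modulo $c$. Weil's bound $|S(m,n;c)|\le\tau(c)\sqrt{(m,n,c)c}$ gives, for $C\ge1$,
\begin{equation}\label{eq:Weil}
\sum_{c\sim C}|S(m,n;c)|^2\ll C^2(mC)^\ve .
\end{equation}
The mean value theorem \cite[Theorem 9.1]{IK} states that, on any interval $I$ of length $\Pi$,
\begin{equation}\label{eq:MVT}
\int_I\Big|\sum_{c\sim C}b_c\,c^{2it}\Big|^2\nd t\ll(\Pi+C)\sum_{c\sim C}|b_c|^2 .
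\end{equation}

\subsection{The Spectrum and the Kuznetsov Formula}\label{sec:Kuz}
At every spectral point $\lambda(n)$ is real, $|\lambda(n)|\le\tau(n)\sqrt n$, and
\begin{equation}\label{eq:Hecke}
\lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2).
\end{equation}
In particular $\lambda(p^{2l})=\lambda(p^l)^2-\lambda(p^{l-1})^2$ for $l\ge1$. So $R=\prod_pR_p$, where, for $p^r\,\|\,D$,
\[
R_p=\sum_{l=0}^r\frac{\lambda(p^{2l})}{p^l}=\Big(1-\frac1p\Big)\sum_{l=0}^{r-1}\frac{\lambda(p^l)^2}{p^l}+\frac{\lambda(p^r)^2}{p^r}\ge0 .
\]

Let $\psi(t)$ be holomorphic and of polynomial growth for $|\Im t|\le3/4$. Kuznetsov's formula \cite[Theorem 1]{Kuz}, with the test function $\phi(t)\psi(t)+\phi(-t)\psi(-t)$, says that for $m,n\ge1$
\begin{equation}\label{eq:Kuz}
\Omega\,\E[\psi(t)\lambda(m)\lambda(n)]=\delta(m,n)H_\psi+\sum_{c=1}^\infty\frac{S(m,n;c)}{c}H_\psi\Big(\frac{4\pi\sqrt{mn}}{c}\Big),
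\end{equation}
where $\delta(m,n)$ is the Kronecker symbol and
\begin{align*}
H_\psi&=\frac2{\pi^2}\int_{-\infty}^\infty\phi(t)\psi(t)\tanh(\pi t)\,t\,\nd t,\\
H_\psi(x)&=\frac{2i}\pi\int_{-\infty}^\infty\phi(t)\psi(t)\big(J_{2it}(x)-J_{-2it}(x)\big)\frac{t\,\nd t}{\cosh\pi t}.
\end{align*}

Since $\nu<1$, for any fixed real $B$ and bounded $\Im t$ we have
\begin{equation}\label{eq:phi}
\phi(t)(1+|t|)^B\ll T^B\phi(\Re t)^{1/2}.
\end{equation}
We also recall the standard bounds $\sum_{t_j\le x}\omega_j\ll x^2$ and $\omega(t)\ll\log^2(2+|t|)$. They show that the Eisenstein points have total mass $O(\CL^2/T)$ under $\E$. They also show that the points with $|t-T|>T/2$ contribute negligibly to $\E[X]$ whenever $X\ll(T+|t|)^{O(1)}$.

\subsection{Holomorphic Cusp Forms}
The $a(n)$ are real and satisfy Deligne's bound $|a(n)|\le\tau(n)$. Wilton's bound \cite[Chapter 5]{Iw2} states that, uniformly in $\eta\in\BR$ and $N\ge1$,
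\begin{equation}\label{eq:Wilton}
\sum_{n\le N}a(n)e(\eta n)\ll\sqrt N\log2N .
\end{equation}

\subsection{$L$-functions}\label{sec:Lfn}
The following facts are standard (see \cite[Chapter 5]{IK}). We have $L(w)=\prod_pL_p(w)$, where, with $X=p^{-w}$,
\begin{equation}\label{eq:Lp}
\frac1{L_p(w)}=
\begin{cases}
1-a(p)\lambda(p)(X+X^3)+\big(a(p^2)+\lambda(p^2)\big)X^2+X^4,&p\nmid q,\\
1-a(p)\lambda(p)X+a(p)^2X^2,&p\mid q.
\end{cases}
\end{equation}
The function $L(w)$ is entire, and it is polynomially bounded in $w$ and $t$ on vertical strips. With $\theta=4\pi^2/q$, the product
\begin{equation}\label{eq:FE}
\theta^{-w}\,\Gamma(w+k-1/2+it)\,\Gamma(w+k-1/2-it)\,L(w)
\end{equation}
is invariant under $w\to1-w$.

The function
\[
\mathcal{Z}(v)=L(1+v,Q\otimes Q)=\sum_{(h,q)=1}\sum_n\frac{a(n)^2}{(nh^2)^{1+v}}
\]
continues meromorphically, with a simple pole at $v=0$. For $|v|\le1/5$ its Euler factors are holomorphic, non-zero, and equal to $1+a(p)^2p^{-1-v}+O(p^{-8/5})$.

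Finally, $L(w,\Sym^2u_j)=\zeta(2w)\sum_n\lambda_j(n^2)n^{-w}$ is entire and satisfies the convexity bound
\begin{equation}\label{eq:convex}
L(w,\Sym^2u_j)\ll|w|\,t_j^{1/2+\ve}\qquad(\Re w\ge1/2).
\end{equation}
This follows from its functional equation and Iwaniec's estimate $\sum_{n\le x}\lambda_j(n)^2\ll t_j^\ve x$ \cite{Iw1}.

\subsection{An Approximate Functional Equation}
For a cut-off $F$ let $\widetilde F(z)=-\int F'(x)\exp(zx)\,\nd x$. This function is entire, $\widetilde F(0)=1$, and
\begin{gather}
F(x)=\frac1{2\pi i}\int_{(\sigma)}\widetilde F(z)\exp(-zx)\frac{\nd z}z\qquad(\sigma>0),\label{eq:inv}\\
\widetilde{F^*}(z)=\exp(2z)\widetilde F(-z),\qquad
\widetilde F(z)\ll\frac{\exp(b(F)\Re z)}{(1+|z|)^{A}}\quad(\Re z\ge0).\label{eq:Ftilde}
\end{gather}
Define
\[
\chi(t)=-\theta^{2it}\,\frac{\Gamma(k+1-2it)}{\Gamma(k+1+2it)}.
\]
Then $|\chi(t)|=1$ for real $t$. On the strip $|\Im t|\le3/4$ the function $\chi$ is holomorphic, which is the reason for using $k+1$ in place of $k$, and Stirling's formula gives
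\begin{equation}\label{eq:chi}
\chi(t)\ll(1+|t|)^{-2\Re(2it)} .
\end{equation}

\begin{lem}\label{lem:AFE}
Let $F$ and $W$ be cut-offs such that $W=1$ near $[0,b(F^*)]$. At every spectral point with $|t-T|\le T/2$ we have
\[
L(s)-P_F-\chi(t)\overline{P_{F^*}}\ll\frac1{\CL}\int_{-\infty}^\infty\frac{|P_W(\xi)|}{(1+|\xi|)^{A}}\,\nd\xi+\frac{|P_{F^*}|}T+T^{-A}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:inv},
\[
P_F=\frac1{2\pi i}\int_{(2)}L(s+v)\widetilde F(v\CL)\frac{\nd v}v .
\]
Move the contour to $\Re v=-2$, change $v$ into $-v$, and use \eqref{eq:FE} and \eqref{eq:Ftilde}. The result is
\[
L(s)-P_F=\frac1{2\pi i}\int_{(2)}Y(v)L(\bar s+v)\widetilde{F^*}(v\CL)\frac{\nd v}v,
\]
where
\[
Y(v)=\frac{\theta^{2it}}{(\theta T)^{2v}}\,\frac{\Gamma(k+v)\Gamma(k+v-2it)}{\Gamma(k-v)\Gamma(k-v+2it)}.
\]
As $t\asymp T$, Stirling's formula shows that $Y(v)\ll1$ for $|v|\le1/2$, and that $Y(v)\ll(1+|v|)^{4\Re v}$ for $0\le\Re v\le A$. Hence $Y_1(v)=(Y(v)-Y(0))/v$ is holomorphic for $\Re v\ge0$ and also satisfies the latter bound.

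Write $Y(v)=Y(0)+vY_1(v)$. The first term contributes $Y(0)\overline{P_{F^*}}$, and
\[
Y(0)=\chi(t)\,\frac{2it+k}{2it-k}=\chi(t)+O(1/T).
\]
The second term contributes $\sum_n\alpha(n)n^{-\bar s}V(n)$, where, for any fixed $\sigma\ge0$,
\[
V(n)=\frac1{2\pi i}\int_{(\sigma)}Y_1(v)\widetilde{F^*}(v\CL)n^{-v}\,\nd v\ll\big(T^{b(F^*)}/n\big)^{\sigma}.
\]
Taking $\sigma$ large, we see that the factor $W(\log n/\CL)$ may be inserted in this sum at a negligible cost. After that, take $\sigma=0$ and $v=-i\xi/\CL$. The sum becomes
\[
\frac1{2\pi\CL}\int_{-\infty}^\infty Y_1(-i\xi/\CL)\,\widetilde{F^*}(-i\xi)\,\overline{P_W(\xi)}\,\nd\xi,
\]
and $Y_1$ is bounded on the imaginary axis.
\end{proof}

\section{Estimates for the Bessel Integrals}

For $y>0$ write $H(x,y)$ for $H_\psi(x)$ with $\psi(t)=y^{2it}$. Put
\[
g(r)=\int_{-\infty}^\infty\phi(t)\tanh(\pi t)\,t\exp(2itr)\,\nd t .
\]
Repeated integration by parts gives
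\begin{equation}\label{eq:g}
g(r)\ll\Pi T(1+\Pi|r|)^{-A},\qquad\text{so that}\qquad\int_{-\infty}^\infty|g(r)|\,\nd r\ll T .
\end{equation}

\begin{lem}\label{lem:H}
For all $x,y>0$,
\begin{equation}\label{eq:H1}
H(x,y)=\frac4{\pi^2}\int_{-\infty}^\infty g(r)\cos\Big(\frac{x}{2y}\exp(r)+\frac{xy}2\exp(-r)\Big)\nd r .
\end{equation}
If $u=xy+x/y\ll T^{1-\ve}$, then
\begin{equation}\label{eq:H2}
H(x,y)\ll uT^{-A}.
\end{equation}
\end{lem}

\begin{proof}
To get \eqref{eq:H1}, insert \eqref{eq:MS}, exchange the integrals, and replace $r$ by $r-\log y$. The exchange is justified by dominated convergence, since one integration by parts on $|r|\ge1$ shows that the partial integrals in \eqref{eq:MS} are $O_x(1+|t|)$.

For \eqref{eq:H2}, move the integral containing $J_{\pm2it}$ to the line $\Re(\pm it)=B$, where $B$ is a large integer. On this line, \eqref{eq:Poisson} and Stirling's formula give
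\[
\frac{y^{2it}J_{\pm2it}(x)}{\cosh\pi t}\ll\Big(\frac u{1+|t|}\Big)^{2B}.
\]
By \eqref{eq:phi}, the new integral is $O(\Pi T(u/T)^{2B})$. The poles crossed are at $\pm it=l+1/2$ for $0\le l<B$, and the residues are $O(\exp(-T^2/\Pi^2)u^{2l+1})$.
\end{proof}

When the factor $\chi(t)$ is present, the leading term of the Bessel function will be enough.

\begin{lem}\label{lem:J}
For all $x>0$ and $t\in\BR$,
\[
\frac1{\cosh\pi t}\bigg(J_{2it}(x)-\frac{(x/2)^{2it}}{\Gamma(1+2it)}\bigg)\ll\frac{x^{1+\ve}}{1+|t|}.
\]
\end{lem}

\begin{proof}
The subtracted term is what \eqref{eq:Poisson} becomes when $\cos(xr)$ is replaced by $1$. Since $|\Gamma(1/2+2it)|\cosh\pi t\asymp1$, it suffices to bound
\[
\int_{-1}^1(\cos xr-1)(1-r^2)^{2it-1/2}\nd r=\frac1{1+4it}\int_{-1}^1\Big(\frac{\cos xr-1}r\Big)'(1-r^2)^{2it+1/2}\nd r .
\]
The derivative is $\ll\min\{x^2,x/|r|\}\le x^{1+\ve}|r|^{\ve-1}$, and this is integrable in $r$.
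\end{proof}

\section{Setup: Mean Values of Dirichlet Polynomials}

\subsection{Polynomials and Their Norms}

\begin{defn}
A \emph{polynomial of length} $N\ge1$ is an expression
\[
Z=\sum_{nh^2\le N}z_h(n)\,\lambda(n)(nh^2)^{-it},
\]
where $n$ and $Dh$ run over positive integers and the coefficients $z_h(n)$ do not depend on the spectral point. We set
\[
\|Z\|_1=\sum_h\sum_n|z_h(n)|,\qquad
\|Z\|_\star=\sum_h\,\sup_{\eta\in\BR}\Big|\sum_nz_h(n)e(\eta n)\Big| .
\]
\end{defn}

Note that $|z_h(n)|\le\|Z\|_\star$. By \eqref{eq:L} and \eqref{eq:Lp}, $P_F(\xi)$ and $M$ are polynomials of lengths $T^{b(F)}$ and $T^\Delta$. In both, $h$ is an integer and $z_h(n)\ll(nh^2)^{-1/2+\ve}$. Fractional $h$ are admitted only so that $R$ is a polynomial of length $1$, with $(n,h)=(d^2,1/d)$. Products are expanded by \eqref{eq:Hecke}:
\begin{equation}\label{eq:prod}
\lambda(m)(mh^2)^{-it}\cdot\lambda(n)(nh'^2)^{-it}=\sum_{d\mid(m,n)}\lambda\Big(\frac{mn}{d^2}\Big)\Big(\frac{mn}{d^2}(dhh')^2\Big)^{-it}.
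\end{equation}
Thus lengths multiply, and
\begin{equation}\label{eq:norm1}
\|P_F\|_1\ll T^{b(F)/2+\ve},\qquad\|M\|_1+\|RM\|_1\ll T^{\Delta/2+\ve}.
\end{equation}

\begin{lem}\label{lem:norm}
The polynomials $P_F(\xi)M$ and $RP_F(\xi)M$ have length $T^{b(F)+\Delta}$, and their $\star$-norms are $O((1+|\xi|)T^{\Delta/2+\ve})$.
\end{lem}

\begin{proof}
For each $h$ in \eqref{eq:L}, partial summation and \eqref{eq:Wilton} bound the exponential sum attached to $P_F(\xi)$ by $O((1+|\xi|)\CL^2/h)$. So $\|P_F(\xi)\|_\star\ll(1+|\xi|)\CL^3$. For any finite sequence $z(n)$,
\[
\sum_{n\equiv0\,(\mathrm{mod}\,d)}z(n)e\Big(\frac{\eta mn}{d^2}\Big)=\frac1d\sum_{l\,(\mathrm{mod}\,d)}\sum_nz(n)e\Big(\Big(\frac{\eta m}{d^2}+\frac ld\Big)n\Big).
\]
In view of \eqref{eq:prod}, multiplication by $\lambda(m)(mh^2)^{-it}$ therefore increases the $\star$-norm by a factor of at most $\tau(m)$. Now use \eqref{eq:norm1}.
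\end{proof}

To keep track of diagonal terms, we replace the numbers $\lambda(p)$ by Sato--Tate random variables on $[-2,2]$, and the numbers $p^{-it}$ by uniform random variables on the unit circle, all independent. We extend them by \eqref{eq:Hecke} and by complete multiplicativity, respectively, and let $\E_\infty$ denote the expectation. The monomials $\lambda(n)(nh^2)^{-it}$ are then orthonormal, so
\[
\E_\infty[Z\overline{Z'}]=\sum_h\sum_nz_h(n)\overline{z'_h(n)} .
\]

\subsection{Applications of the Kuznetsov Formula}
Let $Z$ and $Z'$ be polynomials of lengths $N$ and $N'$. A term of $Z\overline{Z'}$, indexed by $(m,h)$ and $(n,h')$, is a multiple of $\lambda(m)\lambda(n)y^{2it}$, where
\begin{equation}\label{eq:y}
y=\frac{h'\sqrt n}{h\sqrt m}\ll\sqrt{N'},\qquad
\frac{\sqrt{mn}}y=\frac{mh}{h'}\ll N,\qquad
y\sqrt{mn}=\frac{nh'}h\ll N' .
\end{equation}

\begin{lem}\label{lem:orth}
Suppose that $N'\le N\le T^2$, and that $N'\le T^{2\nu-\delta}$ for some fixed $\delta>0$. Then
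\[
\E[Z\overline{Z'}]=\E_\infty[Z\overline{Z'}]+O\Big(\frac{NT^\ve}{\Pi T}\|Z\|_\star\|Z'\|_\star\Big).
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:Kuz} to each term, with $\psi(t)=y^{2it}$. For $m=n$ we have $H_\psi/\Omega=g(\log(h'/h))/g(0)$. The terms with $h=h'$ give $\E_\infty[Z\overline{Z'}]$. If $h\ne h'$, then $Dh$ and $Dh'$ are distinct integers, so $|\log(h'/h)|\gg1/\sqrt{N'}\gg T^{\delta/2}/\Pi$. These terms are negligible by \eqref{eq:g}.

Let $C=NT^{\ve-1}$. The moduli $c>C$ contribute negligibly, by \eqref{eq:y}, \eqref{eq:H2} and Weil's bound. For $c\le C$, formula \eqref{eq:H1} reads
\[
H\Big(\frac{4\pi\sqrt{mn}}c,y\Big)=\frac2{\pi^2}\sum_\pm\int_{-\infty}^\infty g(r)\,e\Big(\pm\frac{h\exp(r)}{ch'}\,m\Big)\,e\Big(\pm\frac{h'\exp(-r)}{ch}\,n\Big)\nd r .
\]
Open the Kloosterman sum. For each residue modulo $c$ and each $r$, $h$, $h'$, the sums over $m$ and $n$ separate, and both have linear phases. By \eqref{eq:g}, each modulus therefore contributes $O(T\|Z\|_\star\|Z'\|_\star)$. Sum over $c\le C$ and divide by $\Omega$.
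\end{proof}

\begin{lem}\label{lem:root}
Suppose that $N,N'\le T$. Then
\[
\E[\chi(t)Z\overline{Z'}]\ll T^\ve\sqrt{N/\Pi}\;\|Z\|_1\|Z'\|_1 .
\]
\end{lem}

\begin{proof}
It suffices to show that the right side of \eqref{eq:Kuz} is $O(T^{1+\ve}\sqrt{\Pi N})$ when $\psi(t)=\chi(t)y^{2it}$ and \eqref{eq:y} holds.

Moving the integral $H_\psi$ to $\Re(2it)=3/4$, we find by \eqref{eq:chi} and \eqref{eq:phi} that $H_\psi\ll\Pi T(y/T^2)^{3/4}\ll\Pi$. In the sum over $c$, replace $J_{\pm2it}$ by its leading term. By Lemma \ref{lem:J} and the trivial bound $|S(m,n;c)|\le c$, the error is $O(\Pi(mn)^{1/2+\ve})$. This is acceptable, because $mn\ll NT$.

We are left with a sum, over both signs and $C=1,2,4,\dots$, of the integrals
\[
\int_{-\infty}^\infty\frac{\phi(t)\chi(t)y^{2it}(2\pi\sqrt{mn})^{\pm2it}\,t}{\Gamma(1\pm2it)\cosh\pi t}\ \sum_{c\sim C}\frac{S(m,n;c)}{c^{1\pm2it}}\,\nd t .
\]
Move the contour to $\Re(\pm2it)=\sigma$, where $\sigma=0$ if $C\le NT$ and $\sigma=3/4$ otherwise. No pole is crossed. By Stirling's formula, \eqref{eq:chi}, \eqref{eq:y} and \eqref{eq:phi}, the factor in front of the sum over $c$ is
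\[
\ll|\phi(t)|\,(1+|t|)^{1/2-\sigma\mp2\sigma}\big(y^{\pm1}\sqrt{mn}\big)^\sigma\ll\phi(\Re t)^{1/2}\sqrt T\,(NT)^\sigma .
\]
Cut the line into intervals of length $\Pi$, and apply Cauchy's inequality, \eqref{eq:MVT} and \eqref{eq:Weil} on each. The integral is then
\[
\ll(TC)^\ve\sqrt{\Pi T(\Pi+C)}\,\min\big\{1,(NT/C)^{3/4}\big\}.
\]
The sum of these bounds over $C$ is $O(T^{1+\ve}\sqrt{\Pi N})$.
\end{proof}

\begin{lem}\label{lem:plain}
For $m,n\le T^3$,
\[
\E[\lambda(m)\lambda(n)]=\delta(m,n)+O\Big(\frac{(mn)^{1/4}T^\ve}{\Pi\sqrt T}\Big).
\]
In particular, $\E[1]$ and $\E[R]$ are both $1+o(1)$.
\end{lem}

\begin{proof}
Take $\psi=1$ in \eqref{eq:Kuz}. By \eqref{eq:H2}, only the moduli $c\le C=\sqrt{mn}\,T^{\ve-1}$ matter. For these we use $H(x,1)\ll T$, which follows from \eqref{eq:H1}, and $\sum_{c\le C}|S(m,n;c)|/c\ll T^\ve\sqrt C$, which follows from \eqref{eq:Weil}.
\end{proof}

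\subsection{Mollified Partial Sums}
Call a cut-off $F$ \emph{short} if $b(F)<2\nu-2\Delta$. Define
\begin{equation}\label{eq:I}
\mathcal{I}(F,G)=\frac12+\int_0^\infty F'^2\int_0^\infty G^2+\int_0^\infty F^2\int_0^\infty G'^2 .
\end{equation}

\begin{lem}\label{lem:PM}
If $F$ is short, then
\[
\|P_FM\|_R^2=\mathcal{I}(F,G)+o(1),\qquad\|P_F(\xi)M\|_R\ll(1+|\xi|)^{64}.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:norm} and \ref{lem:orth},
\[
\|P_F(\xi)M\|_R^2=\E_\infty\big[R|P_F(\xi)M|^2\big]+O\big((1+|\xi|)^2T^{b(F)+2\Delta-1-\nu+\ve}\big),
\]
and the exponent of $T$ is negative. By \eqref{eq:inv}, the main term equals
\begin{equation}\label{eq:four}
\frac1{(2\pi i)^4}\int K\Big(\frac{z_1+i\xi}\CL,\frac{z_2-i\xi}\CL,\frac{z_3}\CL,\frac{z_4}\CL\Big)\widetilde F(z_1)\widetilde F(z_2)\widetilde G(z_3)\widetilde G(z_4)\prod_{l=1}^4\frac{\nd z_l}{z_l},
\end{equation}
where the integrals are over $\Re z_l=1$, and
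\[
K(v)=\sum_{n_1n_3=n_2n_4}\frac{\E_\infty[R\,\alpha(n_1)\alpha(n_2)\beta(n_3)\beta(n_4)]}{n_1^{1/2+v_1}n_2^{1/2+v_2}n_3^{1/2+v_3}n_4^{1/2+v_4}} .
\]
When all $\lambda(p)$ lie in $[-2,2]$, both $|\alpha(n)|$ and $|\beta(n)|$ are at most the four-fold divisor function $d_4(n)$. So the series converges absolutely for $\Re v_l>0$, and on $\Re v_l=1/\CL$ we have
\begin{equation}\label{eq:Ktriv}
K(v)\ll\sum_nd_8(n)^2n^{-1-2/\CL}\ll\CL^{64}.
\end{equation}

By independence, $K=\prod_pK_p$ with
\[
K_p(v)=\E_\infty\bigg[R_p\,\frac{L_p(s+v_1)L_p(\bar s+v_2)}{L_p(s+v_3)L_p(\bar s+v_4)}\bigg].
\]
Each $K_p$ is holomorphic on the polydisc $|v_l|\le1/10$, and visibly $K_p(0)=\E_\infty[R_p]=1$. For $p\nmid D$, expanding in powers of $p^{\pm it}$ shows that on this polydisc
\[
K_p(v)=1+\frac{a(p)^2}p(p^{-v_1}-p^{-v_3})(p^{-v_2}-p^{-v_4})+O(p^{-8/5}).
\]
Consequently, with $\mathcal{Z}$ as in \S\ref{sec:Lfn},
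\[
K(v)=E(v)\,\frac{\mathcal{Z}(v_1+v_2)\mathcal{Z}(v_3+v_4)}{\mathcal{Z}(v_1+v_4)\mathcal{Z}(v_2+v_3)},
\]
where $E(v)$ is an Euler product that converges uniformly on the polydisc. Every factor of $E$ equals $1$ at $v=0$, so $E(0)=1$. For $\Re z_l=1$ and $|z_l|\le\sqrt\CL$, the simple pole of $\mathcal{Z}$ now gives
\begin{equation}\label{eq:Kasy}
K(z/\CL)=\big(1+O(\CL^{-1/2})\big)\frac{(z_1+z_4)(z_2+z_3)}{(z_1+z_2)(z_3+z_4)} .
\end{equation}

Together, \eqref{eq:Ktriv} and \eqref{eq:Kasy} show that $K(z/\CL)\ll\max_l|z_l|^{128}$ whenever all $\Re z_l=1$. Hence \eqref{eq:four} is $O((1+|\xi|)^{128})$, which proves the second assertion.

For $\xi=0$, dominated convergence lets us replace $K$ in \eqref{eq:four} by the fraction in \eqref{eq:Kasy}, with error $o(1)$. This fraction equals
\[
(z_1z_2+z_1z_3+z_2z_4+z_3z_4)\int_0^\infty\!\!\int_0^\infty\exp\big(-(z_1+z_2)x-(z_3+z_4)y\big)\,\nd x\,\nd y .
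\]
By \eqref{eq:inv} and its derivative, the limit of \eqref{eq:four} is therefore
\[
\int_0^\infty F'^2\int_0^\infty G^2+2\int_0^\infty FF'\int_0^\infty GG'+\int_0^\infty F^2\int_0^\infty G'^2 .
\]
The middle term is $1/2$, since $F(0)=G(0)=1$.
\end{proof}

\begin{lem}\label{lem:AFEmean}
If $F$ is a cut-off whose dual $F^*$ is short, then
\[
\big\|\big(L(s)-P_F-\chi(t)\overline{P_{F^*}}\big)M\big\|_R\ll1/\CL .
\]
\end{lem}

\begin{proof}
The points with $|t-T|>T/2$ contribute negligibly. For the others, apply Lemma \ref{lem:AFE} with a short cut-off $W$, which exists because $F^*$ is short. Then use Minkowski's inequality, and Lemma \ref{lem:PM} for $W$ and $F^*$.
\end{proof}

\section{The Mollified First Moment}

We now prove Theorem \ref{thm:first}. The upper bound for $\Delta$ in \eqref{eq:Delta} says precisely that the open interval
\[
(2-\nu+2\Delta,\ 1+\nu-3\Delta/2)\subset(0,2)
\]
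is non-empty. Take a cut-off $F$ whose derivative is supported in it. Then
\[
b(F)<1+\nu-3\Delta/2,\qquad b(F^*)<\nu-2\Delta .
\]
In particular $F^*$ is short. By Lemma \ref{lem:AFEmean}, Cauchy's inequality and $\E[R]\ll1$,
\[
\E[R\,L(s)M]=\E[RP_FM]+\E\big[\chi(t)RM\overline{P_{F^*}}\big]+o(1).
\]

For the first mean, apply Lemma \ref{lem:orth} with $Z=RP_FM$ and $Z'=1$. The variable $n^{-it}$ has expectation zero for $n>1$ and is independent of the $\lambda(p)$, so $\E_\infty[RP_FM]=\E_\infty[R]=1$. By Lemma \ref{lem:norm},
\[
\E[RP_FM]=1+O\big(T^{b(F)+3\Delta/2-1-\nu+\ve}\big)=1+o(1).
\]

For the second, apply Lemma \ref{lem:root} with $Z=RM$ and $Z'=P_{F^*}$. By \eqref{eq:norm1},
\[
\E\big[\chi(t)RM\overline{P_{F^*}}\big]\ll T^{(b(F^*)+2\Delta-\nu)/2+\ve}=o(1).
\]
This proves Theorem \ref{thm:first}.

\section{The Mollified Second Moment}

Let $F$ be a short cut-off with $F=F^*$. Since $|\chi(t)\overline{P_F}M|=|P_FM|$, Lemmas \ref{lem:AFEmean} and \ref{lem:PM} give
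\begin{equation}\label{eq:triangle}
\|L(s)M\|_R\le2\|P_FM\|_R+o(1)=2\sqrt{\mathcal{I}(F,G)}+o(1).
\end{equation}

It remains to choose $F$ and $G$. If $-F'$ and $-G'$ were the uniform probability densities on $[1-3\Delta/2,1+3\Delta/2]$ and $[0,\Delta]$, then \eqref{eq:I} would equal
\[
\frac12+\frac1{3\Delta}\cdot\frac\Delta3+\Big(1-\frac\Delta2\Big)\frac1\Delta=\frac1\Delta+\frac19 .
\]
Approximate these two densities in $L^2$ by smooth probability densities supported in the interiors of the same intervals, keeping the first symmetric about $1$. This gives cut-offs with
\[
F=F^*,\qquad b(F)\le1+3\Delta/2,\qquad b(G)\le\Delta,\qquad\mathcal{I}(F,G)\le\frac1\Delta+\frac18 .
\]
By \eqref{eq:Delta} we have $1+3\Delta/2<2\nu-2\Delta$, so $F$ is short. Theorem \ref{thm:second} now follows from \eqref{eq:triangle}.

\section{Removal of the Weights}\label{sec:removal}

Put $\kappa=(4/\Delta+1/2)^{-1}$. Let $\mathbf{1}_{\mathcal S}$ be the indicator function of the set of cuspidal points with $|t-T|\le T/2$ and $L(s)\ne0$. Since $R\ge0$, Cauchy's inequality gives
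\[
\big|\E[R\,L(s)M]\big|^2\le\E\big[R\,\mathbf{1}_{L(s)\ne0}\big]\;\E\big[R\,|L(s)M|^2\big].
\]
The Eisenstein points and the points with $|t-T|>T/2$ have total mass $o(1)$, and $R$ is bounded. So Theorems \ref{thm:first} and \ref{thm:second} imply that, for every fixed $D$,
\begin{equation}\label{eq:RS}
\E[R\,\mathbf{1}_{\mathcal S}]\ge\kappa-o(1).
\end{equation}

\subsection{The Harmonic Weight}

\begin{lem}\label{lem:natural}
We have
\[
\sum_{L(s_j,Q\otimes u_j)\ne0}\phi(t_j)\ge(\kappa-o(1))\frac{\sqrt\pi\,\Pi T}6 .
\]
\end{lem}

\begin{proof}
Choose a cut-off $F$ with $F'$ supported in $[b_0,b_1]$, where $1<b_0<b_1<\nu+1/2$, and put
\[
R'=\sum_n\frac{\lambda(n^2)}nF\Big(\frac{\log n}\CL\Big).
\]
At a cuspidal point with $t=t_j\asymp T$, \eqref{eq:inv} gives
\[
R'=\frac1{2\pi i}\int_{(2)}\frac{L(1+v,\Sym^2u_j)}{\zeta(2+2v)}\widetilde F(v\CL)\frac{\nd v}v .
\]
Move the contour to $\Re v=-1/2+\ve$. By \eqref{eq:convex} and \eqref{eq:Ftilde},
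\begin{equation}\label{eq:Rprime}
R'=\frac{L(1,\Sym^2u_j)}{\zeta(2)}+O\big(T^{(1-b_0)/2+\ve}\big)=\frac{12}{\pi^2\omega_j}+o(1).
\end{equation}

For large $T$, the difference $R'-R$ consists of the terms of $R'$ with $n\nmid D$. So by Lemma \ref{lem:plain},
\[
\E\big[(R'-R)^2\big]\le\sum_{n\nmid D}\frac1{n^2}+O\bigg(\frac{T^\ve}{\Pi\sqrt T}\sum_{m,n\le T^{b_1}}\frac1{\sqrt{mn}}\bigg)=\sum_{n\nmid D}\frac1{n^2}+o(1).
\]
Combining this with \eqref{eq:RS}, \eqref{eq:Rprime} and Cauchy's inequality, we obtain
\[
\frac{12}{\pi^2\Omega}\sum_{L(s_j,Q\otimes u_j)\ne0}\phi(t_j)\ge\E[R'\,\mathbf{1}_{\mathcal S}]-o(1)\ge\kappa-\Big(\sum_{n\nmid D}\frac1{n^2}\Big)^{1/2}-o(1).
\]
The left side does not involve $D$, and the last sum is as small as we please if $D$ is a large factorial. The lemma follows by \eqref{eq:Omega}.
\end{proof}

\subsection{The Smooth Weight}
Let $\Pi=T^\nu$ and $\Pi\CL^2\le U\le T/3$, and set $U'=U-\Pi\CL$. The function
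\[
\frac1{\sqrt\pi\,\Pi}\int_{T-U'}^{T+U'}\exp\big(-(t-T')^2/\Pi^2\big)\,\nd T'
\]
never exceeds $1$, and by \eqref{eq:Weyl} its sum over the $t=t_j$ with $|t_j-T|>U$ is negligible. Apply Lemma \ref{lem:natural} with $T'$ in place of $T$, and integrate over $T'$. This gives
\[
\mathcal{N}_Q([T-U,T+U])\ge(\kappa-o(1))\,UT/3 .
\]
By \eqref{eq:Weyl} again,
\begin{equation}\label{eq:final}
\frac{\mathcal{N}_Q([T-U,T+U])}{\mathcal{N}([T-U,T+U])}\ge\kappa-o(1).
\end{equation}

\subsection{Conclusion}
Let $1/2<\mu\le1$. Choose $\nu<\mu$ close to $\mu$, and $\Delta$ close to the upper limit in \eqref{eq:Delta}. Then $1/\kappa$ is as close as we like to
\[
\frac{14}{2\mu-1}+\frac12<\frac{15}{2\mu-1},
\]
so we may arrange that $\kappa>(2\mu-1)/15$.

For $\mu<1$, the case $U=T^\mu$ of \eqref{eq:final} proves Theorem \ref{thm:short}. For $\mu=1$, the case $U=T/3$ gives the proportion $\kappa-o(1)$ on the dyadic intervals $[2T/3,4T/3]$, and summing over dyadic intervals proves Theorem \ref{thm:long}.

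\end{document}
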